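\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand\A{{\mathcal A}}
\newcommand\G{{\mathcal G}}
\newcommand\F{{\mathbb F}}
\newcommand\Q{{\mathbb Q}}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\newcommand\av{\alpha^\vee}
\newcommand\bra{\langle}
\newcommand\ket{\rangle}
\newcommand\ts{{\tilde s}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\wt}{wt}
\newcommand\qbinom[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\bf An elementary construction of\\
quantized birational Weyl group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
 We shall give a short proof of Kuroki's theorem that non-integral powers
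 of Chevalley generators define a quantized $q$-analogue of the
 birational Weyl group action of Noumi and Yamada.
 The proof covers every symmetrizable generalized Cartan matrix,
 every root datum, and every quotient Ore domain of $U_q^-$
 in which the generators are non-zero.
 It starts from the $q$-Serre relations and uses neither the Verma
 relations nor the structure theory of quantum groups.
 A braid relation gives a monomial of degree zero in the generators and
 their inverses. A Leibniz rule shows that this monomial is a polynomial
 in the generators, so it is a scalar.
 We shall also obtain Hasegawa's action from the same argument.
\end{abstract}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

The subject of this article is the following phenomenon, found by Kuroki
\cite{kuroki}. If non-zero elements $f_i$ of a skew field satisfy the
$q$-Serre relations, then the conjugations by the powers $f_i^{\av_i}$,
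composed with the reflections of the parameters $\av_i$,
satisfy the relations of the Weyl group.
We shall derive this directly from the $q$-Serre relations.

Section \ref{sec:Serre} fixes the notation.
Section \ref{sec:singular} contains the main argument, which involves
integral powers only.
Section \ref{sec:powers} provides the passage to non-integral powers.

\subsection{Quantization of the action of Noumi and Yamada}

In Section \ref{sec:NY}, we shall reprove the main theorem
(Theorem 4.3) of \cite{kuroki}.

In \cite{NY}, Noumi and Yamada attached a birational Weyl group action
to each nilpotent Poisson algebra, extending the B\"acklund
transformations of the Painlev\'e equations.
In \cite{kuroki}, Kuroki quantized and $q$-deformed this action by means
of non-integral powers, which he treated after Iohara and Malikov \cite{IM}.

The setting is as follows.
Let $\A_{q,0}$ be a quotient Ore domain of $U_q^-$ in which the images
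$f_i$ of the Chevalley generators are non-zero.
Put $\A_q=\A_{q,0}\otimes U_q^0$ and let $Q(\A_q)$ be its skew field of
fractions. Let $\ts_i$ be the simple reflection acting on the factor
$U_q^0$ alone. The statements to be proved (Theorem \ref{theorem:NY}) are:
\begin{enumerate}
 \item Conjugation by $f_i^{\av_i}$ makes sense as an automorphism
  $\gamma(f_i^{\av_i})$ of $Q(\A_q)$.
 \item The automorphisms $S_i=\gamma(f_i^{\av_i})\circ\ts_i$
  define an action of the Weyl group.
\end{enumerate}

The proof in \cite{kuroki} specializes fractions at integral weights
and then applies the Verma relations of types $A_1\times A_1$, $A_2$,
$B_2$, and $G_2$.
In \cite{kuroki-tau}, Kuroki streamlined the first step by regarding
non-integral powers as functions on the weight lattice.
Both papers quote the Verma relations from Section 39.3 of \cite{lusztig},
and these relations carry the difficulty.
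The standard route to them is the uniqueness of homomorphisms between
Verma modules (see Remark 1.6 of \cite{kuroki-tau}).
The usual proof of that uniqueness needs $U_q^-$ in rank two to be
a domain of polynomial growth, and needs a Verma module to have a simple
Verma submodule.

We shall use none of these facts.
At an integral weight, the word $S_iS_j\cdots S_iS_j$ of a Coxeter relation
acts as the conjugation by a monomial such as
\[
 f_2^{-1}f_1^{-2}f_2^{-1}f_1f_2^{2}f_1
 \qquad\text{(type $A_2$, weight $\rho$).}
\]
We build the monomial from the right, starting at a dominant weight.
Each partial product is killed by the raising operators, and a raising
operator increases the order of a pole. Hence no pole ever appears.
The whole monomial is then a polynomial of degree zero, that is, a scalar.
This argument does not distinguish the rank two types,
and the value of the scalar is irrelevant.
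Apart from $q$-binomial identities, we quote only two facts about rings:
a Noetherian domain is an Ore domain (2.1.15 of \cite{MR}), and
a homomorphism from an Ore domain that inverts all non-zero elements
extends to the skew field of fractions.

Several ingredients are borrowed.
Formula \eqref{eq:conj} is due to Iohara and Malikov \cite{IM}.
Monomial singular vectors with arbitrary exponents go back to
Malikov, Feigin, and Fuchs \cite{MFF}.
Lemma \ref{lemma:pole} is a form of the known fact that a Verma module
with dominant highest weight is complete in the sense of Enright
\cite{enright}, expressed through localization as in Deodhar \cite{deodhar}.
See \cite{jakelic} for quantum groups, and Section 2.4 of \cite{KT} for
the use of such localizations in studying homomorphisms between Verma modules.
The functions on the weight lattice come from \cite{kuroki-tau}.
Our contribution is to get the braid relations from that lemma and a
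degree count, and to pass to fractions through a quotient of the ring of
functions. The borrowed statements that we use are proved below.

\subsection{Quantized action of Hasegawa}

In Section \ref{sec:hasegawa}, we shall treat the Weyl group action that
Hasegawa \cite{hasegawa} introduced for quantum discrete Painlev\'e
equations. Kuroki recovered it from non-integral powers
(Theorem 5.2 of \cite{kuroki}), and our argument applies to it unchanged.

Kuroki also proves that subquotient domains of quantum groups of finite
or affine type are Ore domains. That separate result supplies examples of
$\A_{q,0}$. We neither use it nor reprove it.


\section{The $q$-Serre relations}
\label{sec:Serre}

\subsection{Root datum and Weyl group}

Fix a generalized Cartan matrix $[a_{ij}]_{i,j\in I}$ and positive
rational numbers $d_i$, with least common denominator $d$,
such that $d_ia_{ij}=d_ja_{ji}$.
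Fix also a root datum: mutually dual lattices $Y$ and $X$ of finite rank
with elements $\av_i\in Y$, $\alpha_i\in X$ such that
$\bra\av_i,\alpha_j\ket=a_{ij}$. No linear independence is assumed.
For $\lambda\in X$ we write $\lambda_i=\bra\av_i,\lambda\ket$.

The Weyl group $W$ has generators $s_i$ and relations
$s_i^2=1$ and $(s_is_j)^{m_{ij}}=1$, where $m_{ij}=2,3,4,6$ for
$a_{ij}a_{ji}=0,1,2,3$. It acts on $X$ by
$s_i\lambda=\lambda-\lambda_i\alpha_i$ and dually on $Y$ by
$s_iy=y-\bra y,\alpha_i\ket\av_i$.

\subsection{$q$-Binomial coefficients}

Put $\F=\Q(q^{1/d})$ and $q_i=q^{d_i}$. For $n\in\Z$ and $k\geqq0$, put
\[
 [n]_i=\frac{q_i^n-q_i^{-n}}{q_i-q_i^{-1}},
 \qquad
 \qbinom{n}{k}_i=\prod_{r=1}^k\frac{[n-r+1]_i}{[r]_i},
 \qquad
 \qbinom{n}{-1}_i=0.
\]
The formulae of Pascal and Gauss read
\begin{align}
 \qbinom{n+1}{k}_i
 &=q_i^{k}\qbinom{n}{k}_i+q_i^{k-n-1}\qbinom{n}{k-1}_i,
 \label{eq:Pascal}
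 \\
 \prod_{r=0}^{k-1}(1-q_i^{2r}z)
 &=\sum_{\nu=0}^k(-1)^\nu q_i^{\nu(k-1)}\qbinom{k}{\nu}_i z^\nu.
 \label{eq:Gauss}
\end{align}

\subsection{Conjugation by integral powers}

The algebra $U_q^-$ is generated over $\F$ by $F_i$ ($i\in I$)
subject to the $q$-Serre relations $\sigma_{ij}=0$ ($i\ne j$), where
\[
 \sigma_{ij}=\sum_{k=0}^{N}(-1)^k\qbinom{N}{k}_iF_i^{N-k}F_jF_i^k,
 \qquad N=1-a_{ij}.
\]
Let $R$ be the $\F$-algebra with generators $F_i^{\pm1}$ and relations
$F_i^{\pm1}F_i^{\mp1}=1$ and $\sigma_{ij}=0$.
Let $P\subset R$ be the subalgebra generated by the $F_i$.
We shall not need to know that $U_q^-\to P$ is injective.
The algebra $R$ is graded by $X$ with $\wt F_i=-\alpha_i$,
and by $\Z$ with $\deg F_i=1$.
An element of $P$ of degree zero is a scalar.

For $i\ne j$, define $F_{ij;k}=\ad(F_i)^k(F_j)\in P$ by
\[
 F_{ij;0}=F_j,\qquad
 F_{ij;k+1}=F_iF_{ij;k}-q_i^{a_{ij}+2k}F_{ij;k}F_i.
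\]
Left and right multiplications commute, so \eqref{eq:Gauss} gives
$F_{ij;1-a_{ij}}=\sigma_{ij}=0$.

\begin{lemma}[cf.\ \cite{IM}]
\label{lemma:conj}
 For $i\ne j$ and $n\in\Z$, we have
 \begin{equation}
  F_i^nF_jF_i^{-n}
  =\sum_{k=0}^{-a_{ij}}
   q_i^{(k+a_{ij})(n-k)}\qbinom{n}{k}_iF_{ij;k}F_i^{-k}.
  \label{eq:conj}
 \end{equation}
 Consequently $F_i^nP$ is contained in
 $P_i=\bigcup_{m\geqq0}PF_i^{-m}$ for all $i\in I$ and $n\in\Z$.
\end{lemma}

\begin{proof}
 Put $x_k=F_{ij;k}F_i^{-k}$, so that
 $F_ix_kF_i^{-1}=q_i^{a_{ij}+2k}x_k+x_{k+1}$ and $x_{1-a_{ij}}=0$.
 By \eqref{eq:Pascal}, the right-hand side $z_n$ of \eqref{eq:conj}
 satisfies $F_iz_nF_i^{-1}=z_{n+1}$ for all $n\in\Z$.
 Since $z_0=F_j$, we get \eqref{eq:conj}.
 It shows that the vector space $P_i$ is stable under right
 multiplication by every $F_j$. Finally, $P_i$ contains $F_i^n$.
\end{proof}


\section{Singular vectors and their poles}
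\label{sec:singular}

\subsection{Raising operators}

The following maps imitate the action of the upper Chevalley generators
on the Verma module of highest weight $\lambda-\rho$.

\begin{lemma}
\label{lemma:E}
 There are linear maps $E_i^\lambda:R\to R$ $(i\in I$, $\lambda\in X)$
 preserving $P$ such that
 \begin{alignat}{2}
  E_i^\lambda(F_j^n)&=\delta_{ij}[n]_i[\lambda_i-n]_iF_i^{n-1}
  &\quad&\text{for $n\in\Z$},
  \label{eq:E-power}
  \\
  E_i^\lambda(xz)&=E_i^{\lambda+\wt z}(x)\,z+x\,E_i^\lambda(z)
  &\quad&\text{for homogeneous $z$}.
  \label{eq:Leibniz}
 \end{alignat}
\end{lemma}

\begin{proof}
 Define $E_i^\lambda$ on the letters $F_j^{\pm1}$ by \eqref{eq:E-power},
 and on words in these letters by
 \[
  E_i^\lambda(z_1\cdots z_r)
  =\sum_{p=1}^r z_1\cdots z_{p-1}\,
   E_i^{\lambda+\wt(z_{p+1}\cdots z_r)}(z_p)\,z_{p+1}\cdots z_r\in R.
 \]
 Then \eqref{eq:Leibniz} holds for words, and words without inverses are
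 sent into $P$. The defining relations of $R$ are homogeneous.
 By \eqref{eq:Leibniz}, the maps therefore descend to $R$ as soon as
 they all kill these relations.

 The identity
 $[m]_i[\lambda_i-2n-m]_i+[n]_i[\lambda_i-n]_i=[m+n]_i[\lambda_i-m-n]_i$
 shows that \eqref{eq:E-power} holds for every word in $F_j$ and $F_j^{-1}$
 of degree $n$. In particular $F_j^{\pm1}F_j^{\mp1}-1$ is killed.

 Only $E_i^\lambda$ and $E_j^\lambda$ need to be tested on $\sigma_{ij}$.
 With $N=1-a_{ij}$, we have
 \begin{align*}
  E_i^\lambda(F_i^{N-k}F_jF_i^k)
  &=[N-k]_i[\lambda_i-k-1]_iF_i^{N-k-1}F_jF_i^k
  \\ &\quad
  +[k]_i[\lambda_i-k]_iF_i^{N-k}F_jF_i^{k-1}.
 \end{align*}
 As $\qbinom{N}{k}_i[N-k]_i=\qbinom{N}{k+1}_i[k+1]_i$,
 the sum $E_i^\lambda(\sigma_{ij})$ telescopes to zero. Next,
 \[
  E_j^\lambda(\sigma_{ij})
  =\sum_{k=0}^N(-1)^k\qbinom{N}{k}_i[\lambda_j-1-ka_{ji}]_j\,F_i^N.
 \]
 Since $q_j^{-a_{ji}}=q_i^{N-1}$, the coefficient of $F_i^N$ is a linear
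 combination of the two sums $\sum_k(-1)^kq_i^{\pm k(N-1)}\qbinom{N}{k}_i$.
 They vanish by \eqref{eq:Gauss} at $z=1$ and $z=q_i^{2-2N}$.
\end{proof}

\subsection{Absence of poles}

\begin{lemma}
\label{lemma:pole}
 If $\lambda_i\geqq0$, $x\in P_i$, and $E_i^\lambda(x)=0$, then $x\in P$.
\end{lemma}

\begin{proof}
 Write $x=zF_i^{-m}$ with $z\in P$ and $m\geqq0$ minimal. Then
 \[
  0=E_i^\lambda(x)F_i^{m+1}
   =E_i^{\lambda+m\alpha_i}(z)\,F_i-[m]_i[\lambda_i+m]_i\,z.
 \]
 If $m>0$, then $[m]_i[\lambda_i+m]_i\ne0$ and so $z\in PF_i$,
 contrary to minimality.
\end{proof}

Fix $i\ne j$ with $a_{ij}a_{ji}\leqq3$, and let
$(i_1,i_2,i_3,\ldots)=(i,j,i,\ldots)$.
For $\lambda\in X$, put $\lambda^{(0)}=\lambda$ and
\begin{equation}
 \lambda^{(p)}=s_{i_p}\lambda^{(p-1)},\quad
 k_p=\bra\av_{i_p},\lambda^{(p-1)}\ket,\quad
 u_p=u_p(\lambda)=F_{i_p}^{k_p}\cdots F_{i_1}^{k_1}.
 \label{eq:u}
\end{equation}
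Thus $u_0=1$ and $\lambda+\wt u_p=\lambda^{(p)}$.

\begin{theorem}
\label{theorem:scalar}
 For $n=2m_{ij}$ and every $\lambda\in X$,
 the element $u_n(\lambda)\in R$ is a scalar.
\end{theorem}

\begin{proof}
 We have $\lambda^{(n)}=\lambda$, that is,
 $\sum_{p=1}^nk_p\alpha_{i_p}=0$.
 The roots $\alpha_i,\alpha_j$ are linearly independent because
 $a_{ij}a_{ji}\ne4$. Hence $\deg u_n=k_1+\cdots+k_n=0$.

 First suppose $\lambda_i,\lambda_j\geqq0$.
 We show by induction that $u_p$ is killed by all $E_l^\lambda$
 and lies in $P$. This is clear for $p=0$. If it holds for $p-1$, then
 \[
  E_l^\lambda(u_p)=E_l^{\lambda^{(p-1)}}(F_{i_p}^{k_p})\,u_{p-1}=0
 \]
 by \eqref{eq:Leibniz}, \eqref{eq:E-power}, and the definition of $k_p$.
 Moreover $u_p\in F_{i_p}^{k_p}P\subset P_{i_p}$ by Lemma \ref{lemma:conj},
 so $u_p\in P$ by Lemma \ref{lemma:pole}.
 Thus $u_n$ is an element of $P$ of degree zero, hence a scalar.

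 Now let $\lambda$ be arbitrary. The sequence $\deg u_p$ has period $n$,
 so it attains its minimum at some $p\geqq1$. There we have
 \[
  \bra\av_{i_p},\lambda^{(p)}\ket=-k_p\geqq0,\qquad
  \bra\av_{i_{p+1}},\lambda^{(p)}\ket=k_{p+1}\geqq0.
 \]
 Apply the first case to $\lambda^{(p)}$ and the sequence
 $(i_{p+1},i_{p+2},\ldots)$. It says that
 $u_{p+n}u_p^{-1}=u_pu_nu_p^{-1}$ is a scalar. Therefore so is $u_n$.
\end{proof}

\begin{remark}[Verma relations]
 We shall not need this, but the scalar is $1$.
 Indeed, order $I$ and map $R$ onto the $q$-Laurent polynomial ring with
 relations $x_ix_j=q_i^{a_{ij}}x_jx_i$ ($i<j$).
 This shows that the scalar is a power of $q^{1/d}$.
 It is also invariant under the ring automorphism of $R$ that fixes
 every $F_i$ and inverts $q^{1/d}$.
 Cutting the identity $u_n=1$ in the middle gives the Verma relations
 in $R$, with arbitrary integral exponents.
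\end{remark}


\section{Non-integral powers as functions}
\label{sec:powers}

In this section, $D$ is an $\F$-algebra which is a skew field.
Let $U_q^0$ be the group algebra of $d^{-1}Y$ over $\F$,
with basis $q^y$ ($y\in d^{-1}Y$).
For $y\in Y$ we write $q_i^y=q^{d_iy}$,
and we read $\qbinom{y}{k}_i$ as a Laurent polynomial in $q_i^y$.

\subsection{Embedding of fields of fractions}

Let $D^X$ be the algebra of all functions $X\to D$.
Constant functions and $q^y(\lambda)=q^{\bra y,\lambda\ket}$
define a homomorphism $D\otimes U_q^0\to D^X$.
A non-zero $a\in U_q^0$ gives a non-zero function, being a Laurent
polynomial whose variables run independently over the infinitely many
powers of $q^{1/d}$.
Since $U_q^0$ is a domain and is central in $D^X$, the functions $\phi$
such that $a\phi=0$ for some non-zero $a\in U_q^0$
form a proper two-sided ideal. Let $\G$ be the quotient of $D^X$ by it.

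\begin{lemma}
\label{lemma:embed}
 Let $\A_0\subset D$ be a subalgebra which is an Ore domain.
 Then $\A=\A_0\otimes U_q^0$ is an Ore domain, and $\A\to\G$ extends to
 an embedding $Q(\A)\subset\G$.
 An automorphism of $\G$ that maps $\A$ into $Q(\A)$ maps $Q(\A)$
 into itself.
\end{lemma}

\begin{proof}
 The Laurent polynomial ring $Q(\A_0)\otimes U_q^0$ is a Noetherian
 domain, hence an Ore domain. Clearing the denominators of coefficients,
 we see that $\A$ is an Ore domain too.
 Write a non-zero $b\in\A$ as $\sum_\nu e_\nu\otimes b_\nu$, with the
 $e_\nu$ linearly independent over $\F$ and $b_1\ne0$.
 Then $b(\lambda)$ is invertible in $D$ wherever $b_1(\lambda)\ne0$,
 so $b$ is invertible in $\G$.
 We thus get a homomorphism $Q(\A)\to\G$, which is injective because
 $Q(\A)$ is a skew field and $\G\ne0$.
 The last assertion holds because an automorphism $\theta$ sends
 $b^{-1}c$ to $\theta(b)^{-1}\theta(c)$.
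\end{proof}

\subsection{Weyl group action on functions}

Let $f_i$ ($i\in I$) be non-zero elements of $D$ satisfying the $q$-Serre
relations, so that $F_i\mapsto f_i$ defines a homomorphism $R\to D$.
For $y\in Y$, let $f_i^y$ be the invertible function
$\lambda\mapsto f_i^{\bra y,\lambda\ket}$, as in \cite{kuroki-tau}. Put
\[
 \gamma(f_i^y)\phi=f_i^y\phi f_i^{-y},\qquad
 (\ts_i\phi)(\lambda)=\phi(s_i\lambda).
\]
The automorphism $\ts_i$ fixes $D$ and sends $q^y$ to $q^{s_iy}$.
Hence both $\gamma(f_i^y)$ and $\ts_i$ induce automorphisms of $\G$.

\begin{lemma}
\label{lemma:action}
 The automorphisms
 $S_i=\gamma(f_i^{\av_i})\circ\ts_i=\ts_i\circ\gamma(f_i^{-\av_i})$
 define an action of $W$ on $\G$.
\end{lemma}

\begin{proof}
 We work in $D^X$. Since $(s_i\lambda)_i=-\lambda_i$, both expressions give
 $(S_i\phi)(\lambda)=f_i^{\lambda_i}\phi(s_i\lambda)f_i^{-\lambda_i}$,
 and $S_i^2=1$. In the notation of \eqref{eq:u}, with $n=2m_{ij}$, we have
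 \[
  \bigl((S_iS_j)^{m_{ij}}\phi\bigr)(\lambda)=v\,\phi(\lambda)\,v^{-1},
  \qquad v=f_{i_1}^{k_1}\cdots f_{i_n}^{k_n}.
 \]
 The $k_p$ are linear in $\lambda$, so $v$ is the image of
 $u_n(-\lambda)^{-1}$. It is a scalar by Theorem \ref{theorem:scalar}.
\end{proof}


\section{Quantization of the action of Noumi and Yamada}
\label{sec:NY}

Let $\A_{q,0}$ be a quotient Ore domain of $U_q^-$, and put
$\A_q=\A_{q,0}\otimes U_q^0$. Write $f_i$ and $\ad(f_i)^k(f_j)$ for the
images of $F_i$ and $\ad(F_i)^k(F_j)$ in $\A_{q,0}$.

\begin{theorem}[Theorem 4.3 of \cite{kuroki}]
\label{theorem:NY}
 Suppose that every $f_i$ is non-zero.
 \begin{enumerate}
 \item For $i\in I$ and $y\in Y$, there is a unique algebra automorphism
  $\gamma(f_i^y)$ of $Q(\A_q)$ that fixes $f_i$ and the elements of $U_q^0$
  and satisfies, for $j\ne i$,
  \begin{equation}
   \gamma(f_i^y)(f_j)
   =\sum_{k=0}^{-a_{ij}}q_i^{(k+a_{ij})(y-k)}
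    \qbinom{y}{k}_i\ad(f_i)^k(f_j)f_i^{-k}.
   \label{eq:gamma}
  \end{equation}
 \item The Weyl group acts on $Q(\A_q)$ by algebra automorphisms through
  $s_i\mapsto S_i=\gamma(f_i^{\av_i})\circ\ts_i
  =\ts_i\circ\gamma(f_i^{-\av_i})$. On generators, the action is
  $s_i(q^y)=q^{s_iy}$ for $y\in d^{-1}Y$, $s_i(f_i)=f_i$, and
  \[
   s_i(f_j)
   =\sum_{k=0}^{-a_{ij}}q_i^{(k+a_{ij})(\av_i-k)}
    \qbinom{\av_i}{k}_i\ad(f_i)^k(f_j)f_i^{-k}
   \quad\text{for $j\ne i$}.
  \]
 \end{enumerate}
\end{theorem}

\begin{proof}
 Take $D=Q(\A_{q,0})$ and embed $Q(\A_q)$ in $\G$ by Lemma \ref{lemma:embed}.
 The automorphism $\gamma(f_i^y)$ of $\G$ fixes $f_i$ and the elements of
 $U_q^0$. It satisfies \eqref{eq:gamma}, because the value of that identity
 at $\lambda$ is the image of \eqref{eq:conj} with $n=\bra y,\lambda\ket$.
 So $\gamma(f_i^{y})$, its inverse $\gamma(f_i^{-y})$, and the involution
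 $\ts_i$ all map $\A_q$ into $Q(\A_q)$.
 By Lemma \ref{lemma:embed} they restrict to automorphisms of $Q(\A_q)$,
 and such automorphisms are determined by their values on generators of $\A_q$.
 This proves (1). Restricting the action of Lemma \ref{lemma:action} gives (2).
\end{proof}

\begin{remark}
 The Ore hypothesis is the one announced in the introduction of \cite{kuroki}.
 Section 4 there assumes that the domain $\A_{q,0}$ is tempered, that is,
 has an algebra filtration $\{V_k\}$ with $\limsup_k(\dim V_k)^{1/k}\leqq1$.
 This is a special case, by an observation of Rocha-Caridi and Wallach
 recalled in \cite{kuroki}:
 if non-zero $a,b\in V_r$ had no non-zero common left (or right) multiple,
 then $\dim V_{k+r}\geqq2\dim V_k$ for all $k$.
\end{remark}

\begin{remark}[the case $q=1$]
 Replace $\F$, $q_i$, $[n]_i$, and $U_q^0$ by $\C$, $1$, $n$, and the
 symmetric algebra of $\C\otimes Y$, regarded as polynomial functions on $X$.
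 The same proof then gives the action for quotient Ore domains of
 $U({\mathfrak n}_-)$, with
 $s_i(f_j)=\sum_k\binom{\av_i}{k}\ad(f_i)^k(f_j)f_i^{-k}$.
\end{remark}


\section{Quantized action of Hasegawa}
\label{sec:hasegawa}

In this section, we shall apply Lemma \ref{lemma:action} to the elements
used in Section 5 of \cite{kuroki}.

Choose $\epsilon_{ij}=-\epsilon_{ji}=\pm1$ when $a_{ij}<0$,
and put $\epsilon_{ij}=0$ otherwise.
Let $D$ be the skew field of fractions of the $q$-polynomial ring with
generators $f_{i1},f_{i2}$ ($i\in I$) and relations
\[
 f_{i\nu}f_{j\nu}=q_i^{-\epsilon_{ij}a_{ij}}f_{j\nu}f_{i\nu}
 \quad(\nu=1,2),\qquad
 f_{i2}f_{j1}=q_i^{a_{ij}}f_{j1}f_{i2}.
\]
Put $f_i=f_{i1}+f_{i2}$ and $g_i=f_{i1}^{-1}f_{i2}$. Then
\begin{equation}
 \begin{gathered}
 f_i=(1+q_i^{-2}g_i)f_{i1},\qquad
 f_{i1}g_j=q_i^{(\epsilon_{ij}-1)a_{ij}}g_jf_{i1},
 \\
 g_ig_j=q_i^{-2\epsilon_{ij}a_{ij}}g_jg_i.
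 \end{gathered}
 \label{eq:g}
\end{equation}
The $g_i$ generate a $q$-polynomial ring $\A'_{q,0}\subset D$,
which is an Ore domain. Put $\A'_q=\A'_{q,0}\otimes U_q^0$ and,
for $i\ne j$, $p_{ij}(z)=\prod_{\nu=0}^{-a_{ij}-1}(1+q_i^{2\nu}z)$.

\begin{theorem}[\cite{hasegawa}, Theorem 5.2 of \cite{kuroki}]
 The $S_i=\gamma(f_i^{\av_i})\circ\ts_i$ define an action of $W$ on
 $Q(\A'_q)$, with $s_i(q^y)=q^{s_iy}$ and
 \[
  s_i(g_j)=
  \begin{cases}
   g_j\,p_{ij}(g_i)\,p_{ij}(q_i^{-2\av_i}g_i)^{-1}
   &\text{if $\epsilon_{ij}=+1$},\\
   q_i^{-2a_{ij}\av_i}\,p_{ij}(q_i^{-2\av_i}g_i)\,p_{ij}(g_i)^{-1}g_j
   &\text{if $\epsilon_{ij}=-1$},\\
   q_i^{-2\av_i}g_i &\text{if $i=j$},\\
   g_j &\text{if $a_{ij}=0$}.
  \end{cases}
 \]
\end{theorem}

\begin{proof}
 Let $i\ne j$, $a=a_{ij}$, and $\epsilon=\epsilon_{ij}$.
 In terms of the commuting operators $T_c(x)=f_ix-q_i^cxf_i$,
 the $q$-Serre relation reads $T_aT_{a+2}\cdots T_{-a}(f_j)=0$. We have
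 \begin{align*}
  T_{a+2k}(f_{j1}f_{i1}^k)
  &=(q_i^{-\epsilon a}-q_i^{a+2k})f_{j1}f_{i1}^{k+1},\\
  T_{-a-2k}(f_{j2}f_{i2}^k)
  &=(q_i^{-\epsilon a}-q_i^{-a-2k})f_{j2}f_{i2}^{k+1}.
 \end{align*}
 In each line the coefficient vanishes for $k=0$ or for $k=-a$.
 So the relation holds, and Lemma \ref{lemma:action} applies.

 Note that $p_{ij}(z)/p_{ij}(q_i^{-2}z)=(1+q_i^{-2a-2}z)/(1+q_i^{-2}z)$.
 By \eqref{eq:g}, conjugation by $f_i$ therefore has, in the four cases
 of the theorem, the eigenvectors
 \[
  g_j\,p_{ij}(g_i),\qquad p_{ij}(g_i)^{-1}g_j,\qquad g_i,\qquad g_j,
 \]
 with eigenvalues $1$, $q_i^{-2a}$, $q_i^{-2}$, $1$ respectively.
 Hence $S_i$ multiplies them by $1$, $q_i^{-2a\av_i}$, $q_i^{-2\av_i}$, $1$.
 This gives the stated formulae in $\G$.
 By Lemma \ref{lemma:embed}, the involutions $S_i$ preserve $Q(\A'_q)$.
\end{proof}


\end{document}
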